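\documentclass[letterpaper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[DIV=11]{typearea}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Arg}{Arg}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathbf{i}}

\title{Grothendieck random partitions with positive $\beta$:\\
limit shape, phase transition, and fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

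\begin{abstract}
Grothendieck measures are a $\beta$-deformation of Schur measures. Gavrilova and Petrov showed that one such measure is not determinantal, obtained a limit shape for $\beta<0$, and conjectured a limit shape for $\beta>0$, where their auxiliary Schur process is signed. We show that for $\beta>0$ the Grothendieck random partition is a cross-section of a different, nonnegative Schur process. This gives the limit shape for all homogeneous parameters $x,y$ and $\beta<y$.

There is a phase transition at $\beta_c=y/(1+xy)$. For $\beta\le\beta_c$ the conjecture holds. For $\beta>\beta_c$ the conjectured equation has an interval of solutions. We prove that the largest one is correct, and that it traces an explicit rational arc. Rows have Tracy--Widom fluctuations of order $N^{1/3}$ along this arc and at the right edge, and Gaussian fluctuations of order $\sqrt{\log N}$ in the liquid phase. We also prove that no Grothendieck measure with $N\ge2$ positive variables and $\beta\ne0$ is determinantal.
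\end{abstract}

\section{Introduction}

\subsection{Random partitions from Grothendieck polynomials}

Schur measures \cite{Oko} and Schur processes \cite{OR} are determinantal, and their asymptotics can be read off from a double contour integral. Gavrilova and Petrov \cite{GP} asked how much of this survives when Schur polynomials are replaced by the Grothendieck polynomials
\[
G_\lambda(\vec x)=\frac{\det[x_i^{\lambda_j+N-j}(1-\beta x_i)^{j-1}]_{i,j=1}^N}{\Delta(\vec x)},
\qquad
\overline G_\lambda(\vec y)=\frac{\det[y_i^{\lambda_j}(y_i-\beta)^{N-j}]_{i,j=1}^N}{\Delta(\vec y)},
\]
where $\Delta(\vec x)=\prod_{i<j}(x_i-x_j)$. Their \emph{Grothendieck measure} on partitions $\lambda=(\lambda_1\ge\ldots\ge\lambda_N\ge0)$ is the probability measure
\begin{equation}\label{eq:M}
\mathscr M(\lambda)=\frac{\prod_{i,j=1}^N(1-x_iy_j)}{\prod_{i=1}^N(1-\beta x_i)^{N-1}}\,G_\lambda(\vec x)\,\overline G_\lambda(\vec y).
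\end{equation}
Throughout the paper,
\begin{equation}\label{eq:param}
x_i>0,\qquad y_j>0,\qquad x_iy_j<1,\qquad \beta\le\min\nolimits_j y_j .
\end{equation}
At $\beta=0$ this is a Schur measure. When all $y_j$ equal $\beta$, it is the distribution of a discrete time TASEP. See \cite{MS}, \cite{IMS} for the links between Grothendieck polynomials, TASEP, and the five-vertex model.

There are two main theorems in \cite{GP}. The first says that \eqref{eq:M} is not determinantal for one choice of parameters, and the second gives a limit shape for $\beta<0$. We extend both to the remaining parameters, and find the fluctuations of individual rows. For $\beta>0$, Gorin and Korotkikh \cite{GK} have proved limit theorems in a different regime, in which the diagrams stay inside a fixed hook.

\subsection{Only Schur measures are determinantal}

A random subset of $\mathbb Z_{\ge0}$ is \emph{determinantal} if, for some $K\colon\mathbb Z_{\ge0}^2\to\mathbb C$, it contains each finite set $I$ with probability $\det[K(a,b)]_{a,b\in I}$. No symmetry of $K$ is assumed.

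\begin{theorem}\label{thm:nondet}
Let $N\ge2$ and assume \eqref{eq:param}. Under $\mathscr M$, the set $\{\lambda_j+N-j\}_{j=1}^N$ is determinantal if and only if $\beta=0$.
\end{theorem}

The case $N=2$, $x_i=y_j=\frac12$, $\beta=-1$ is \cite[Theorem 1.2]{GP}. It was proved there by a symbolic evaluation of Nanson's test, and the same conclusion was predicted for generic parameters. Our proof is a rank count. It applies to every tilted biorthogonal ensemble with nonzero weights (Theorem \ref{thm:tilted}).

\subsection{A second cross-section of a Schur process}

In \cite{GP}, $\lambda_j$ is identified with the $j$-th row of a Schur process at a deterministic time depending on $j$. For $\beta>0$ that process has weights of both signs, so its moments do not control probabilities. We use instead a nonnegative Schur process $\mu^0\subseteq\mu^1\subseteq\ldots$ in the variables $x_i/(1-\beta x_i)$ and $y_j-\beta$. The rows of $\lambda$ are now \emph{exit times}:
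\[
\lambda_j=\max\{t\colon \mu^t_j\ge t\},\qquad j=1,\ldots,N,
\]
jointly in distribution (Theorem \ref{thm:embed}). The change of variables is known in the algebraic theory of Grothendieck functions, where it is used together with transposition of diagrams; see Yeliussizov \cite{Yel} and \cite[Section 2]{GK}. When all $y_j=\beta$, our identity reduces to the particle-hole duality of TASEP.

\subsection{Limit shape and phase transition}\label{sub:intro_shape}

In all asymptotic statements we take
\begin{equation}\label{eq:hom}
x_i\equiv x>0,\qquad y_j\equiv y>0,\qquad xy<1,\qquad \beta<y,\qquad\beta\ne0 .
\end{equation}
The omitted values $\beta=0$ and $\beta=y$ are the two classical cases mentioned above, cf.\ \cite{Joh}. For $a,b>0$ and $z$ in the closed upper half-plane, put
\begin{equation}\label{eq:S}
S(z)=S(z;a,b)\coloneqq\log(z-y)-\log(1-xz)-a\log z-b\log(z-\beta),
\end{equation}
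with all logarithms real on $(y,1/x)$. The equation $S'(z)=0$ is cubic and always has a root between $0$ and $\beta$. Discard one such root, and let $z_c=z_c(a,b)$ be one of the other two with $\Im z_c\ge0$. Define
\begin{equation}\label{eq:h}
h(a,b)\coloneqq\pi^{-1}\Im S(z_c;a,b),\qquad h(0,b)\coloneqq\lim_{a\searrow0}h(a,b).
\end{equation}
This does not depend on the choices made (Lemma \ref{lem:h}). Let $\mathfrak W_N(u)$ be the boundary of the Young diagram $\lambda$ in the rotated coordinates, in which the point with row coordinate $i$ and column coordinate $j$ becomes $(j-i,j+i)$.

\begin{theorem}\label{thm:shape}
Assume \eqref{eq:hom}. For each $\tau\in(0,1)$ the equation
\begin{equation}\label{eq:implicit}
h(a,1-\tau)=\tau,\qquad a\ge0,
\end{equation}
has a largest solution $a=\Lambda(\tau)$. The function $\Lambda$ is bounded, continuous, and weakly decreasing. Let $\mathfrak W$ be the rotated boundary of the diagram $\{0<\tau<1,\ 0<a<\Lambda(\tau)\}$. For all $\tau\in(0,1)$ and $\varepsilon>0$, the events
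\[
\bigl|N^{-1}\lambda_{\lfloor\tau N\rfloor}-\Lambda(\tau)\bigr|>\varepsilon
\qquad\text{and}\qquad
\sup_{u\in\mathbb R}\bigl|N^{-1}\mathfrak W_N(uN)-\mathfrak W(u)\bigr|>\varepsilon
\]
have probability $O(e^{-cN})$ for some $c>0$.
\end{theorem}

Call $\tau$ \emph{liquid} if $\Lambda(\tau)>0$ and $z_c(\Lambda(\tau),1-\tau)\notin\mathbb R$. Set
\begin{equation}\label{eq:B}
\beta_c\coloneqq\frac{y}{1+xy},\qquad
B(z)\coloneqq\frac{(1-xy)(y-xz^2)(z-\beta)^2}{\beta(y-z)^2(1-xz)^2},\qquad
\rho\coloneqq\Bigl(\frac{y(y-\beta)}{x(1-\beta x)}\Bigr)^{1/3}.
\end{equation}

\begin{theorem}\label{thm:phase}
Assume \eqref{eq:hom}.
\begin{enumerate}
\item If $\beta\le\beta_c$, then \eqref{eq:implicit} has a unique solution for every $\tau$. Every $\tau$ with $\Lambda(\tau)>0$ is liquid, except possibly when $\beta<0$ and $\Lambda(\tau)=1-\tau$ (the staircase facet of \cite{GP}).
\item If $\beta>\beta_c$, put $z_*=(y-\rho)/(1-x\rho)$, $\tau_-=1-B(z_*)$, and $\tau_+=1-B(0)$. Then $0<\tau_-<\tau_+<1$, all $\tau<\tau_-$ are liquid, and $\Lambda(\tau)=0$ for $\tau\ge\tau_+$. The solutions of \eqref{eq:implicit} form a nondegenerate interval exactly when $\tau_-<\tau<\tau_+$. On this range the limit shape is the rational arc
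\begin{equation}\label{eq:arc}
\tau=1-B(z),\qquad
\Lambda=\frac{(1-xy)\,z^2\bigl(xz^2-2\beta xz+\beta(1+xy)-y\bigr)}{\beta(y-z)^2(1-xz)^2},\qquad 0<z<z_* .
\end{equation}
\end{enumerate}
\end{theorem}

Let us compare with \cite{GP}. There a surface $\mathfrak H(\xi,\tau)$ is obtained by integrating $-\pi^{-1}\Arg z_c$ in $\xi$ from $+\infty$, and the limit shape is found from $\mathfrak H(\mathfrak L(\tau),\tau)=\tau$. By Lemma \ref{lem:h}, $\mathfrak H(\xi,\tau)=h(\xi+\tau-1,1-\tau)$. Thus \eqref{eq:implicit} is their equation in closed form, on the range $\mathfrak L\ge1-\tau$ forced by $\lambda_j\ge0$.

For $\beta<0$, Theorem \ref{thm:shape} adds a formula and a rate to \cite[Theorem 1.4]{GP}. For $0<\beta\le\beta_c$ it proves \cite[Conjecture 5.10]{GP}. For $\beta>\beta_c$ the equation in that conjecture does not determine a curve, and the conjecture becomes true once the largest solution is selected. A related degeneracy, a linear piece of the surface tension, occurs in the variational approach to the five-vertex model \cite{dGKW}.

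\subsection{Fluctuations}

The two curved phases in Theorem \ref{thm:phase} have fluctuations of different orders.

\begin{theorem}\label{thm:fluct}
Assume \eqref{eq:hom}. The following limits hold in distribution as $N\to\infty$.
\begin{enumerate}
\item Let $\tau$ be liquid, $\theta=\Arg z_c(\Lambda(\tau),1-\tau)$, and $k/N\to\tau$. Then
\[
\frac{\lambda_k-N\Lambda(k/N)}{\sqrt{\log N}}\to\mathcal N\Bigl(0,\frac1{2\theta^2}\Bigr).
\]
\item Let $\beta>\beta_c$, and let $\tau\in(\tau_-,\tau_+)$ correspond to $z=z_0$ in \eqref{eq:arc}. Then, with $\sigma=z_0|S'''(z_0;\Lambda(\tau),1-\tau)/2|^{1/3}$,
\[
\frac{N\Lambda(\tau)-\lambda_{\lfloor\tau N\rfloor}}{\sigma N^{1/3}}\to\text{the GUE Tracy--Widom distribution.}
\]
\item Let $a_0$ be the minimum of $\frac z{z-y}+\frac{xz}{1-xz}-\frac z{z-\beta}$ on $(y,1/x)$, attained at $z_0$, and let $\sigma=z_0(S'''(z_0;a_0,1)/2)^{1/3}$. For each fixed $k$, the variable $(\lambda_k-a_0N)/(\sigma N^{1/3})$ converges to the $k$-th largest point of the Airy point process.
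\end{enumerate}
\end{theorem}

The study of fluctuations was proposed in \cite[Section 1.5]{GP}. Part 3 confirms, one row at a time, the edge behavior predicted there. Closely related Tracy--Widom limits for generalized TASEPs appear in \cite{KPS}. Part 1 is analogous to results for the GUE \cite{Gus} and the Plancherel measure \cite{BS}. We do not treat joint laws of several rows, local bulk statistics, or the transition points $\tau_\pm$.

\subsection{Outline}

Section \ref{sec:embed} constructs the new cross-section. Section \ref{sec:nondet} proves Theorem \ref{thm:nondet}. In Section \ref{sec:height} we analyze the height function of the Schur process, for both signs of $\beta$ at once. Section \ref{sec:proofs} deduces Theorems \ref{thm:shape}--\ref{thm:fluct}.

\section{Grothendieck measures and Schur processes}\label{sec:embed}

In this section we assume only \eqref{eq:param} and $\beta\ne0$. We realize $\mathscr M$ inside a nonnegative Schur process, and express the law of one row through a particle count.

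\subsection{The Schur process}

Set
\[
p\coloneqq\min(\beta,0),\qquad q\coloneqq\max(\beta,0),\qquad
\tilde x_i\coloneqq\frac{x_i}{1-qx_i}>0,\qquad \tilde y_j\coloneqq y_j-q\ge0 .
\]
Then $1-\tilde x_i\tilde y_j=(1-x_iy_j)/(1-qx_i)>0$. Let $\mu^0,\mu^1,\ldots$ be random partitions with at most $N$ parts, such that $\mu^{t+1}_j-\mu^t_j\in\{0,1\}$ for all $t,j$, and
\begin{equation}\label{eq:schur}
\Prob(\mu^0,\ldots,\mu^T)=
\frac{\prod_{i,j}(1-\tilde x_i\tilde y_j)}{\prod_i(1+|\beta|\tilde x_i)^T}\,
s_{\mu^0}(\tilde y_1,\ldots,\tilde y_N)\,|\beta|^{|\mu^T|-|\mu^0|}\,s_{\mu^T}(\tilde x_1,\ldots,\tilde x_N).
\end{equation}
By the Cauchy identity and the Pieri rule, these are consistent probability measures. For $\beta<0$, reversing time in \cite[Proposition 3.2]{GP} gives the following.

\begin{proposition}[\cite{GP}]\label{prop:GP}
If $\beta<0$, then $(\mu_j^{N-j})_{j=1}^N$ has distribution $\mathscr M$.
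\end{proposition}

\subsection{Positive beta}

\begin{theorem}\label{thm:embed}
If $\beta>0$, then $\bigl(\max\{t\ge0\colon\mu^t_j\ge t\}\bigr)_{j=1}^N$ has distribution $\mathscr M$.
\end{theorem}

\begin{proof}
Encode the process by the nonintersecting paths $t\mapsto\mu^t_j-t+N-j$. A step is either flat, with weight $\beta$, or goes down by one, with weight $1$. Fix a partition $\lambda$ and $T>\lambda_1$. The $N$ maxima equal $\lambda_1,\ldots,\lambda_N$ exactly when, for each $j$, the $j$-th path makes the step
\[
P_j=(\lambda_j,\,N-j)\ \longrightarrow\ Q_j=(\lambda_j+1,\,N-j-1).
\]
This step cuts the path into a head, ending at $P_j$, and a tail, starting at $Q_j$.

Head $i$ can never meet tail $j$. Indeed, for $i\le j$ the head lies strictly higher than the tail, and for $i>j$ it ends before the tail starts. Hence the probability of our event factors into a sum over nonintersecting heads and a sum over nonintersecting tails. Both sums are finite, so by continuity we may assume that the $x_i$ are distinct and the $y_j$ are distinct.

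At time $\lambda_{j+1}$, any path going from time $0$ to $P_j$ is above $P_{j+1}$. At time $\lambda_j+1$, any path starting at $Q_{j+1}$ is below $Q_j$. So, for both heads and tails, disjoint paths must join their endpoints in the natural order. We may therefore apply the Lindstr\"om--Gessel--Viennot lemma, and then sum over $\mu^0$ and over $\mu^T$ by the Cauchy--Binet formula. The heads, weighted by $s_{\mu^0}(\tilde y)$, contribute
\[
\frac{\det[\tilde y_i^{\,N-j}(\beta+\tilde y_i)^{\lambda_j}]}{\Delta(\tilde y)}=\overline G_\lambda(\vec y).
\]
The tails, weighted by $s_{\mu^T}(\tilde x)\prod_i(1+\beta\tilde x_i)^{-T}$, contribute
\[
\frac{\det[\tilde x_i^{\,\lambda_j+N-j}(1+\beta\tilde x_i)^{-\lambda_j-1}]}{\Delta(\tilde x)}
=\frac{\det[x_i^{\lambda_j+N-j}(1-\beta x_i)^{j+1-N}]}{\Delta(\vec x)\prod_i(1-\beta x_i)^{1-N}}
=G_\lambda(\vec x)\prod_i(1-\beta x_i),
\]
where we used $1+\beta\tilde x_i=(1-\beta x_i)^{-1}$. The remaining factor in \eqref{eq:schur} equals $\prod_{i,j}(1-x_iy_j)\prod_i(1-\beta x_i)^{-N}$. The product of the three is $\mathscr M(\lambda)$. These probabilities sum to one, so the maxima are almost surely finite.
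\end{proof}

\begin{corollary}\label{cor:pos}
We have $\mathscr M(\lambda)>0$ for every $\lambda$ with at most $N$ parts.
\end{corollary}

\begin{proof}
Take the trajectory $\mu^t_j=\lambda_j$ if $\beta<0$, and $\mu^t_j=\min(\lambda_j,t)$ if $\beta>0$. Up to any finite time it has positive probability, and its cross-section is $\lambda$.
\end{proof}

\subsection{Distribution of one row}

For integers $m,n\ge1$, let $(M,r)=(m,n)$ if $\beta>0$, and $(M,r)=(n,m)$ if $\beta<0$. Define the \emph{height function}
\[
H_{m,n}\coloneqq\#\{j\colon \mu^M_j+N-j\ge M+r\}.
\]
The particles $\mu_j^M+N-j$ are distinct and nonnegative, so $H_{m,n}\ge N-m-n$. For $n=N-k$, the inequality $H_{m,n}\ge k$ means that $\mu^M_k\ge m$. Since $\mu_k^t-t$ weakly decreases in $t$, Proposition \ref{prop:GP} and Theorem \ref{thm:embed} give, for either sign of $\beta$,
\begin{equation}\label{eq:onerow}
\mathscr M(\lambda_k\ge m)=\Prob(H_{m,N-k}\ge k),\qquad m\ge1,\quad 1\le k<N.
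\end{equation}

\section{A rank obstruction to determinantal structure}\label{sec:nondet}

We first show that a determinantal $N$-point process with no zero weights is a biorthogonal ensemble. Then we show that tilting destroys this form.

\subsection{Kernels of $N$-point processes}

For symmetric matrices the next lemma is a classical rank criterion. Here the nonvanishing of all principal minors of order $N$ replaces symmetry.

\begin{lemma}\label{lem:rank}
Let $N\ge2$. Suppose that all principal minors of $K\colon\mathbb Z_{\ge0}^2\to\mathbb C$ of order $N$ are nonzero, and all those of orders $N+1$ and $N+2$ vanish. Then $K(a,b)=\sum_{i=1}^Nu_i(a)v_i(b)$ for some functions $u_i,v_i$.
\end{lemma}

\begin{proof}
Let $K_J$ be a principal submatrix of order $N+2$. It is singular. Suppose that its rank is $N+1$. Then its adjugate is $uv^{\mathsf T}$, where $u,v\ne0$, $K_Ju=0$, and $v^{\mathsf T}K_J=0$. The diagonal entries $u_av_a$ are principal minors of order $N+1$, so $u$ and $v$ have disjoint supports. One of these supports has at most $(N+2)/2\le N$ elements. A principal submatrix of order $N$ containing it is then singular, a contradiction.

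So every $K_J$ has rank $N$. Fix an $N$-point set $I$. All minors bordering $K_I$ vanish, which means that $K(a,b)=K(a,I)K_I^{-1}K(I,b)$ for all $a,b$.
\end{proof}

\subsection{Tilted ensembles and proof of Theorem \ref{thm:nondet}}

Let $D_sf(k)=f(k)-\beta_sf(k+1)$ and $D_s^\dagger f(k)=f(k)-\beta_sf(k-1)\mathbf 1_{k\ge1}$. The \emph{tilted biorthogonal ensemble} of \cite[Section 2.1]{GP} gives a configuration $\ell_1>\ldots>\ell_N\ge0$ the weight
\begin{equation}\label{eq:tilted}
Z^{-1}\det\bigl[D_1\cdots D_{j-1}\Phi_i(\ell_j)\bigr]_{i,j=1}^N\,
\det\bigl[D_j^\dagger\cdots D_{N-1}^\dagger\Psi_i(\ell_j)\bigr]_{i,j=1}^N .
\end{equation}
The weights may be complex. They are assumed to be absolutely summable, with sum one.

\begin{theorem}\label{thm:tilted}
Let $N\ge2$, and let all the weights \eqref{eq:tilted} be nonzero. Then the ensemble is determinantal if and only if $\beta_1=\ldots=\beta_{N-1}=0$.
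\end{theorem}

\begin{proof}
If all $\beta_s$ vanish, the ensemble is biorthogonal, hence determinantal \cite{Bor}. Now let some $\beta_s\ne0$, and suppose that a kernel exists. It satisfies the hypotheses of Lemma \ref{lem:rank}, so \eqref{eq:tilted} equals $\det[u_i(\ell_j)]\det[v_i(\ell_j)]$.

Fix the $\ell_j$ with $j\ne s,s+1$ so that eleven consecutive sites are available for $\ell_s$ and $\ell_{s+1}$. Let $W$ consist of the nine middle ones. Substitute $\ell_s=a$ and $\ell_{s+1}=b$, \emph{without} requiring $a>b$. Denote the two determinants in \eqref{eq:tilted} by $F(a,b)$ and $\overline F(a,b)$, and denote $\det[u_i(\ell_j)]\det[v_i(\ell_j)]$ by $U(a,b)$.

With $N-2$ columns fixed, a determinant is a skew form of rank at most $2$ in the other two columns. An entrywise product of two matrices of rank at most $2$ has rank at most $4$. Hence the $9\times9$ matrix
\begin{equation}\label{eq:nine}
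\bigl[Z^{-1}F(a,b)\overline F(a,b)-U(a,b)\bigr]_{a,b\in W}
\end{equation}
has rank at most $8$. It is triangular, since its entries vanish for $a>b$.

We compute its diagonal. Clearly $U(a,a)=0$. The two free columns of $F$ have the form $f(a)$ and $f(b)-\beta_sf(b+1)$. Those of $\overline F$ have the form $g(a)-\beta_sg(a-1)$ and $g(b)$. By skew symmetry,
\[
F(a,a)=\beta_sF(a+1,a),\qquad \overline F(a,a)=\beta_s\overline F(a,a-1).
\]
Both $F(a+1,a)$ and $\overline F(a,a-1)$ are factors of weights of admissible configurations, so they are nonzero. Thus \eqref{eq:nine} has rank $9$, a contradiction.
\end{proof}

The measure $\mathscr M$ has the form \eqref{eq:tilted} with $\beta_s\equiv\beta$, $\Phi_i(k)=x_i^k$, and $\Psi_i(k)=y_i^k$. When parameters coincide, one takes divided differences of these functions. Theorem \ref{thm:nondet} now follows from Corollary \ref{cor:pos} for $\beta\neq0$, and from \cite{Bor} for $\beta=0$.

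\section{Height function of the Schur process}\label{sec:height}

From now on we assume \eqref{eq:hom}, so that $p<q<y<1/x$. On the arc \eqref{eq:arc}, a law of large numbers for $H_{m,n}$ cannot decide the event in \eqref{eq:onerow}, because the limit of $H_{m,N-k}/N$ equals that of $k/N$ for a whole interval of values of $m/N$. We therefore determine $H_{m,n}$ exactly, with high probability, in the frozen zones. The method is steepest descent, as in \cite{OR}. Height asymptotics with logarithmic variance were obtained for another Schur process by Borodin and Ferrari \cite{BF}. The letters $c,C$ denote positive constants independent of $N$.

\subsection{Sums of Bernoulli variables}

Particle counts of a determinantal process with Hermitian kernel are sums of independent Bernoulli variables \cite{HKPV}. Our kernel is not Hermitian, so we argue instead by counting sign changes, a standard tool of total positivity \cite{Kar}.

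\begin{proposition}\label{prop:bern}
$H_{m,n}$ is distributed as a sum of at most $N$ independent Bernoulli variables.
\end{proposition}

\begin{proof}
It suffices to show that the polynomial $\E s^{H_{m,n}}$ has no roots outside $(-\infty,0]$. Let $\mathsf Df(\ell)=f(\ell)+|\beta|f(\ell-1)\mathbf 1_{\ell\ge1}$. By \eqref{eq:schur}, Weyl's dimension formula, and multilinearity, the law of $\ell_j=\mu_j^M+N-j$ is proportional to $\det[u_i(\ell_j)]\det[v_i(\ell_j)]$, where
\[
u_i(\ell)=\ell^{i-1}\tilde x^\ell,\qquad v_i(\ell)=\mathsf D^M(\ell^{i-1}\tilde y^\ell).
\]
So $\E s^{H_{m,n}}$ is proportional to $\det\bigl[\sum_\ell s^{\mathbf 1_{\ell\ge m+n}}u_i(\ell)v_j(\ell)\bigr]$. Suppose this vanishes at some $s\notin(-\infty,0]$. Then there is a nonzero complex combination $f$ of the $v_j$ such that $g(\ell)=s^{\mathbf 1_{\ell\ge m+n}}f(\ell)$ satisfies $\sum_\ell g(\ell)\tilde x^\ell P(\ell)=0$ for all polynomials $P$ of degree less than $N$.

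For all but countably many $\vartheta$, the real sequences $\Re(e^{\ii\vartheta}f)$ and $\Re(e^{\ii\vartheta}g)$ have the same support as $f$. We count their sign changes, ignoring zeros.

The first sequence has at most $N-1$ sign changes. Indeed, this holds for $\tilde y^\ell$ times a real polynomial of degree less than $N$. Moreover, $\mathsf D$ creates no sign changes, since it inserts positive combinations of neighboring terms and then deletes old terms. The second sequence has at least $N$ sign changes, as otherwise some $P$ would match all its signs.

Now average over $\vartheta\in[0,2\pi]$. Two consecutive nonzero terms $\xi,\xi'$ contribute $|\Arg(\xi'/\xi)|/\pi$ to the mean number of sign changes. The ratios $\xi'/\xi$ are the same for $f$ and $g$, except for at most one, which is multiplied by $s$. Hence $N\le N-1+|\Arg s|/\pi<N$, a contradiction.
\end{proof}

\subsection{Mean and variance}

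Let
\[
\phi(z)\coloneqq\frac{(z-y)^N}{(1-xz)^N(z-p)^M(z-q)^r}=\frac{(z-y)^N}{(1-xz)^N\,z^m\,(z-\beta)^n}=e^{NS(z;\,m/N,\,n/N)} .
\]
The partition $\mu^M$ has a Schur measure as its law. By \cite[Theorem 2]{Oko}, in the form given in \cite[Proposition 3.4]{GP}, the set $\{\mu^M_j+N-j\}$ is determinantal. Its kernel at the sites $m+n+i$ and $m+n+j$, where $i,j\ge0$, is
\begin{equation}\label{eq:K}
K(i,j)=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{\phi(z)}{\phi(w)}\,\frac{(w-q)^j}{(z-q)^{i+1}}\,\frac{dz\,dw}{z-w}.
\end{equation}
Here $w$ runs counterclockwise over a small circle around $y$, and $z$ runs clockwise over a small circle around $1/x$. To get this form, shift both variables of the cited formula by $q$, shrink the $w$ contour, and move the $z$ contour through infinity. The usual restriction $|\beta|\tilde x<1$ can be dropped, because both \eqref{eq:K} and the correlation functions are rational in $|\beta|$ for fixed $\tilde x,\tilde y$.

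Let $\phi_+(w)=\frac1{2\pi\ii}\oint\frac{\phi(z)\,dz}{z-w}$, over the same $z$ contour, be the principal part of $\phi$ at $1/x$. Put $\phi_-=\phi-\phi_+$, and write $[f]=\frac{f(w_1)-f(w_2)}{w_1-w_2}$.

\begin{lemma}\label{lem:moments}
Let $\gamma,\gamma'$ be positively oriented simple loops with $y$ inside and $1/x$ outside. Then
\[
\E H_{m,n}=\frac1{2\pi\ii}\oint_\gamma\frac{\phi_+'(w)}{\phi(w)}\,dw,\qquad
\Var H_{m,n}=\frac1{(2\pi\ii)^2}\oint_\gamma\oint_{\gamma'}\frac{[\phi_+]\,[\phi_-]}{\phi(w_1)\phi(w_2)}\,dw_2\,dw_1 .
\]
\end{lemma}

\begin{proof}
We have $\E H_{m,n}=\operatorname{tr}K$ and $\Var H_{m,n}=\operatorname{tr}K-\operatorname{tr}K^2$. On the small circles $|w-q|<|z-q|$. Summing geometric series gives the first formula, and also
\[
\operatorname{tr}K^2=\frac1{(2\pi\ii)^2}\oint\!\!\oint\frac{[\phi_+]^2}{\phi(w_1)\phi(w_2)}\,dw_2\,dw_1 .
\]
Next,
\[
\frac{[\phi_+][\phi]}{\phi(w_1)\phi(w_2)}=\frac{[\phi_+]}{w_1-w_2}\Bigl(\frac1{\phi(w_2)}-\frac1{\phi(w_1)}\Bigr).
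\]
Integrate this with the $w_1$ circle outside the $w_2$ circle. The term with $1/\phi(w_1)$ is holomorphic in $w_2$ and gives zero. In the other term, the residue at $w_1=w_2$ gives $\operatorname{tr}K$. Subtracting proves the second formula. Both integrands are regular at $p$ and $q$, so the circles can be deformed to $\gamma$ and $\gamma'$.
\end{proof}

\subsection{Critical points}

For $a,b>0$ we have
\begin{equation}\label{eq:A}
zS'(z)=A_b(z)-a,\qquad A_b(z)\coloneqq\frac z{z-y}+\frac{xz}{1-xz}-\frac{bz}{z-\beta}.
\end{equation}
The function $S'$ has four simple poles and behaves as $-(a+b)/z$ at infinity, so it has three zeros, counted with multiplicity. It is negative on $(q,y)$ and on $(1/x,\infty)$. Its signs near the endpoints show that it has an odd number of zeros in $(p,q)$, and an even number in each of $(-\infty,p)$ and $(y,1/x)$.

So, after one zero in $(p,q)$ is discarded, there are two possibilities. Either the other two zeros are nonreal, and we call $(a,b)$ \emph{liquid}, or they lie in the same interval. The latter case gives three \emph{frozen zones}. As $\Im S$ is constant on each interval, we find:
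\begin{equation}\label{eq:zones}
\begin{array}{c|c|c|c}
\text{zone}&\text{I}&\text{II}&\text{III}\\\hline
z_c\in&(y,1/x)&(p,q)&(-\infty,p)\\
h(a,b)&0&1-b\ \text{ if }\beta>0,\quad 1-a\ \text{ if }\beta<0&1-a-b
\end{array}
\end{equation}
Call $(a,b)$ \emph{regular} if the three zeros are distinct. For fixed $b$, this excludes only finitely many $a$, which are critical values of $A_b$.

\begin{lemma}\label{lem:h}
The function $h$ is continuous on $(0,\infty)^2$, and $\partial_ah=-\pi^{-1}\Arg z_c\in[-1,0]$ at regular points. Moreover, $h(a,b)=0$ for all sufficiently large $a$, uniformly in $b\le1$.
\end{lemma}

\begin{proof}
Continuity follows from that of the zeros of $S'$. Since $S'(z_c)=0$, we have $\frac d{da}S(z_c)=-\log z_c$. For large $a$, \eqref{eq:A} shows that $S'<0$ at the midpoint of $(y,1/x)$, so $(a,b)$ is in zone I.
\end{proof}

\subsection{Contours}\label{sub:contours}

By a \emph{steepest path} we mean a level curve of $\Im S$ in the upper half-plane which starts at $z_c$ or, in a frozen zone, at any critical point in the interval containing $z_c$. It is ascending or descending according to the behavior of $\Re S$ along it.

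\begin{lemma}\label{lem:paths}
At a liquid point, two paths descend to $y$ and to $\infty$, and two paths ascend to $1/x$ and to a point of $[p,q]$. In the frozen zones the paths are, from left to right:
\begin{itemize}
\item zone I: ascending to $[p,q]$, descending to $\infty$;
\item zone II: descending to $\infty$, ascending to $1/x$, descending to $y$;
\item zone III: ascending to $1/x$, descending to $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Note that $\Re S$ tends to $-\infty$ at $y$ and $\infty$, and to $+\infty$ at $p$, $q$, and $1/x$. Ascending and descending paths alternate around a nonreal $z_c$. A real zero of $S'$ of multiplicity $j$ emits $j$ paths. Along the interval these paths also alternate, and the first one ascends exactly when $\Re S$ increases at the left end. This gives the stated types.

The function $\Im S$ is bounded, harmonic, and nonconstant. By the maximum principle, it cannot be constant on the boundary of a subdomain, even with finitely many boundary points excepted. Hence two of our paths cannot meet again, even at their ends, and no path returns to its starting point or to the closure of its starting interval.

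A path ends at a singularity or at a critical point. The only critical point still available is a lone simple zero of $S'$ in $(p,q)$. It minimizes $\Re S$ on $(p,q)$, so only an ascending path can arrive there. Thus descending paths end at $y$ or $\infty$, and ascending ones end at $1/x$ or in $[p,q]$.

In the liquid case the two descending paths have different ends. So together they separate $1/x$ from $[p,q]$, with one ascending path on each side. In zone I the ends $y$ and $1/x$ are forbidden. In zone II the ascending path must end at $1/x$, and it separates $y$ from $\infty$. In zone III the descending path must end at $y$, and it shields $[p,q]$ from the ascending one.
\end{proof}

Add to the steepest paths their complex conjugates. The ascending paths form a loop $\gamma$ around $y$. Orient it positively, and modify it slightly near the real axis so that it is smooth, avoids $p$ and $q$, and leaves $1/x$ outside. The descending paths cut out a domain containing $1/x$. Let $\Omega$ be its intersection with a large disc, and let $\Gamma=\partial\Omega$, oriented with $\Omega$ on the right. By Lemma \ref{lem:paths}, $p,q\notin\overline\Omega$. With $\chi=\mathbf 1_\Omega$, the residue theorem gives
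\begin{equation}\label{eq:split}
\phi_+=\chi\phi+R,\qquad\phi_-=(1-\chi)\phi-R,\qquad R(w)\coloneqq\frac1{2\pi\ii}\int_\Gamma\frac{\phi(z)\,dz}{z-w}.
\end{equation}
Substituting this into the expressions of Lemma \ref{lem:moments}, we obtain
\begin{gather}
\E H_{m,n}=\frac1{2\pi\ii}\int_{\gamma\cap\Omega}\frac{\phi'}{\phi}\,dw+\frac1{2\pi\ii}\oint_\gamma\frac{R'}{\phi}\,dw,\label{eq:mean}\\
(w_1-w_2)^2\,\frac{[\phi_+][\phi_-]}{\phi(w_1)\phi(w_2)}=-\mathbf 1_{\chi(w_1)\ne\chi(w_2)}+O(\eta_1+\eta_2+\eta_1\eta_2),\label{eq:var}
\end{gather}
where $\eta_i=|\phi(w_i)|^{-1}\sup_{\gamma\cup\gamma'}|R|$.

\subsection{Asymptotics at regular points}

\begin{proposition}\label{prop:regular}
Let $(a,b)$ be regular, and write $h_N=h(m/N,n/N)$. The following hold uniformly for $(m/N,n/N)$ in a neighborhood of $(a,b)$.
\begin{enumerate}
\item If $(a,b)$ is in a frozen zone, then $\Prob(H_{m,n}\ne Nh_N)=O(e^{-cN})$.
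\item If $(a,b)$ is liquid, then $\E H_{m,n}=Nh_N+O(1)$ and $\Var H_{m,n}=\frac1{2\pi^2}\log N+O(1)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Frozen zones.} The ascending path starts at a local maximum of $\Re S|_{\mathbb R}$, and the descending paths start at adjacent local minima. So $\max_\Gamma\Re S<\min_\gamma\Re S$. This inequality persists for nearby parameters, and for a fixed loop $\gamma'$ close to $\gamma$ and disjoint from it. The function $\chi$ is constant on $\gamma\cup\gamma'$. Hence the variance and the last term of \eqref{eq:mean} are $O(e^{-cN})$.

In zone I, $\gamma\cap\Omega$ is empty. In zones II and III, $\gamma$ lies in $\Omega$, and it encloses $q,y$ and $p,q,y$, respectively. By the argument principle, the first term of \eqref{eq:mean} is $0$, $N-r$, or $N-m-n$. By \eqref{eq:zones}, this integer equals $Nh_N$. Chebyshev's inequality gives the claim.

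\emph{Liquid points.} Let $z_c=z_c(m/N,n/N)$. In fixed small discs around $z_c$ and $\bar z_c$ we use the steepest paths of $S(\cdot\,;m/N,n/N)$, which depend smoothly on the parameters. We join them to the contours of the point $(a,b)$ outside these discs. This makes all the constants below uniform.

Multiply $\phi$ by a constant so that $|\phi(z_c)|=1$, and let $\delta(w)$ be the distance from $w$ to $\{z_c,\bar z_c\}$. Obtain $\gamma'$ by moving each $w\in\gamma$ along the outer normal by $N^{-1/2}+\varepsilon\delta(w)$, with $\varepsilon$ small and fixed. Since $S''(z_c)\ne0$, we have
\begin{gather*}
|\phi|\le e^{-cN\delta^2}\ \text{ on }\Gamma,\qquad |\phi|^{-1}\le Ce^{-cN\delta^2}\ \text{ on }\gamma\cup\gamma',\\
|w_1-w_2|\ge c\bigl(N^{-1/2}+\delta(w_1)+\delta(w_2)\bigr)\quad\text{for }w_1\in\gamma,\ w_2\in\gamma'.
\end{gather*}
The loop $\gamma$ crosses $\Gamma$ at $z_c,\bar z_c$. The loop $\gamma'$ crosses it at two points $z',\bar z'$, where $|z'-z_c|\asymp N^{-1/2}$. All crossings are transversal.

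We claim that $R=O(1)$ and $R'=O(N^{1/2})$ on $(\gamma\cup\gamma')\setminus\Gamma$. As $\int_\Gamma|\phi|\,|dz|=O(N^{-1/2})$, this is clear when $w$ is at distance at least $N^{-1/2}$ from $\Gamma$. Otherwise $\delta(w)=O(N^{-1/2})$. In that case, push $\Gamma$ to distance $N^{-1/2}$ from $w$ without crossing $w$. This takes place in a region where $\delta=O(N^{-1/2})$, and so $|\phi|=O(1)$. The claim follows.

Consequently, the last term of \eqref{eq:mean} is $O(1)$. The arc $\gamma\cap\Omega$ runs from $\bar z_c$ to $z_c$ through $(y,1/x)$, so the first term is $\frac N\pi\Im S(z_c)=Nh_N$.

The error term in \eqref{eq:var} contributes to the variance at most
\[
C\int_0^\infty\!\!\int_0^\infty\frac{e^{-cNs^2}+e^{-cNt^2}}{(N^{-1/2}+s+t)^2}\,ds\,dt=O(1).
\]
The main term is $\frac1{4\pi^2}\iint(w_1-w_2)^{-2}\,dw_2\,dw_1$, taken over two pairs of arcs. In the first pair, $w_1$ goes from $\bar z_c$ to $z_c$ and $w_2$ goes from $z'$ to $\bar z'$. In the second pair, both directions are reversed. Each double integral has real part
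\[
\log\frac{|z_c-\bar z'|^2}{|z_c-z'|^2}=\log N+O(1).
\]
Since the variance is real, this completes the proof.
\end{proof}

\subsection{Asymptotics at double critical points}

\begin{proposition}\label{prop:edge}
Let $z_0$ be a double zero of $S'(\cdot\,;a,b)$ of one of the following types:
\begin{enumerate}
\item[$(+)$] $z_0\in(y,1/x)$;
\item[$(-)$] $0<z_0<\beta$, and the third zero lies in $(z_0,\beta)$.
\end{enumerate}
Put $\sigma=z_0|S'''(z_0)/2|^{1/3}$. Fix $s\in\mathbb R$, and let $n=bN+O(1)$ and $m=aN\pm s\sigma N^{1/3}+O(1)$, with the sign given by the type. Then $H_{m,n}$ for type $(+)$, and $N-n-H_{m,n}$ for type $(-)$, converge in distribution to the number of points of the Airy point process in $(s,\infty)$.
\end{proposition}

\begin{proof}
Both $S'''(z_0)$ and $z_0-q$ have the sign of the type. Let $L=\lfloor\varepsilon N\rfloor$ with $\varepsilon$ small. Replacing $r$ by $r+L$, with $M$ unchanged, adds $-\varepsilon/(z-q)$ to the limiting function $S'$. This splits $z_0$ into two simple real zeros. By Proposition \ref{prop:regular}, with probability tending to one, the number of particles in $[m+n+L,\infty)$ is $0$ for type $(+)$, and $N-n-L$ for type $(-)$. On this event, the variable in question counts the particles, respectively the holes, in the window $[m+n,m+n+L)$.

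Let $d=|z_0-q|\,|NS'''(z_0)/2|^{1/3}$, and introduce local variables by
\[
z-q=(z_0-q)(1+\zeta/d),\qquad w-q=(z_0-q)(1+\omega/d).
\]
The contours $\Gamma$ and $\gamma$ of Section \ref{sub:contours} touch at $z_0$. In a small fixed disc around $z_0$, replace them by the wedges $\zeta\in1+e^{\pm\pi\ii/3}\mathbb R_{\ge0}$ and $\omega\in-1+e^{\pm2\pi\ii/3}\mathbb R_{\ge0}$, which makes them disjoint. Let $J(i,j)$ be the integral \eqref{eq:K} over these $\Gamma$ and $\gamma$.

Apply \eqref{eq:split} to the function $\phi(z)(z-q)^{-i-1}$. For type $(+)$, $\gamma$ lies outside $\Omega$, so $K=J$. For type $(-)$, $\gamma$ lies in $\Omega$ and encloses $q$, so $K(i,j)=\mathbf 1_{i=j}+J(i,j)$. The particles, respectively the holes, are thus determinantal with kernel $\pm J$. The $\omega$ wedge is oriented upward for both types. The $\zeta$ wedge is oriented upward for type $(+)$ and downward for type $(-)$. Orienting both upward, we get
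\begin{equation}\label{eq:J}
\pm d\,(z_0-q)^{i-j}J(i,j)=\frac1{(2\pi\ii)^2}\iint\frac{\phi(z)}{\phi(w)}\,\frac{(1+\omega/d)^j}{(1+\zeta/d)^{i+1}}\,\frac{d\zeta\,d\omega}{\zeta-\omega}.
\end{equation}

By Taylor's formula, $\phi(z)/\phi(z_0)\to e^{\zeta^3/3-s\zeta}$, and similarly for $w$. On the wedges,
\[
|\phi(z)/\phi(w)|\le Ce^{-c|\zeta|^3-c|\omega|^3},\qquad |1+\zeta/d|\ge1+1/d,\qquad |1+\omega/d|\le1-1/d .
\]
Outside the disc, $\Re S-\Re S(z_0)$ is at most $-c$ on $\Gamma$ and at least $c$ on $\gamma$. For type $(-)$ this includes the component of $\Gamma$ through the third zero, since $\Re S$ decreases from $z_0$ to that zero. So for $0\le i,j<L$, the rest of the integral is $O(e^{-cN}C^L)$. This is exponentially small once $\varepsilon$ is small enough.

Therefore \eqref{eq:J} is $O(e^{-(i+j)/(2d)})$ in the window. As $i/d\to u$ and $j/d\to v$, it converges to
\[
\frac1{(2\pi\ii)^2}\iint\frac{e^{\zeta^3/3-(s+u)\zeta}}{e^{\omega^3/3-(s+v)\omega}}\,\frac{d\zeta\,d\omega}{\zeta-\omega}=K_{\mathrm{Airy}}(s+u,s+v).
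\]
The factor $(z_0-q)^{i-j}$ does not affect determinants. By Hadamard's inequality and dominated convergence, the generating function $\det(1\pm(t-1)J)$ of the count in the window converges to $\det(1+(t-1)K_{\mathrm{Airy}})_{L^2(s,\infty)}$ for every $t$.
\end{proof}

\section{Asymptotics of Grothendieck random partitions}\label{sec:proofs}

We now transfer the results of Section \ref{sec:height} to the measure $\mathscr M$ by means of \eqref{eq:onerow}. Throughout this section, $b=1-\tau$.

\subsection{Solutions of the implicit equation}\label{sub:solutions}

The bound $H_{m,n}\ge N-m-n$ and Proposition \ref{prop:regular} give $h(a,b)\ge\tau-a$ at regular points. Hence $h(0,b)\ge\tau$. By Lemma \ref{lem:h}, $h(\cdot,b)$ is continuous, weakly decreasing, and zero for large $a$. So the solutions of \eqref{eq:implicit} form a nonempty closed interval, and $\Lambda$ is well defined and bounded.

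\begin{lemma}\label{lem:plateau}
Let $a>0$ solve \eqref{eq:implicit}. Then $(a,b)$ is liquid or lies in zone II. If, in addition, $(a,b)$ is regular and $a<\Lambda(\tau)$, then $\beta>0$ and $(a,b)$ lies in zone II.
\end{lemma}

\begin{proof}
By \eqref{eq:zones}, $h=0$ in zone I and $h=\tau-a$ in zone III. This proves the first claim. In the second, $h(\cdot,b)$ is constant on $[a,\Lambda(\tau)]$. So $z_c$ is real and positive by Lemma \ref{lem:h}, and it lies in $(p,q)$ by the first claim.
\end{proof}

\begin{lemma}\label{lem:arc}
Let $\beta>0$. If $(a,b)$ lies in zone II, then $\beta>\beta_c$ and $\tau\in[\tau_-,\tau_+)$. If it is also regular, then $\tau\neq\tau_-$.

Conversely, let $\beta>\beta_c$. Then $0<\tau_-<\tau_+<1$. For $\tau\in(\tau_-,\tau_+)$, equation \eqref{eq:implicit} has a nondegenerate interval of solutions. The value $\Lambda(\tau)$ is given by \eqref{eq:arc}, and the corresponding $z$ is a double zero of $S'(\cdot\,;\Lambda(\tau),b)$ of type $(-)$.
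\end{lemma}

\begin{proof}
We have $B(z)=\frac{(z-\beta)^2}\beta\bigl(\frac y{(y-z)^2}-\frac x{(1-xz)^2}\bigr)$. Differentiation gives
\[
A_b'(z)=\frac{\beta\,(b-B(z))}{(z-\beta)^2},\qquad
B'(z)=\frac{2(z-\beta)}\beta\Bigl(\frac{y(y-\beta)}{(y-z)^3}-\frac{x(1-\beta x)}{(1-xz)^3}\Bigr).
\]
So on $(0,\beta)$, the sign of $B'$ is that of $\frac{y-z}{1-xz}-\rho$. This fraction decreases from $y$ to $t=\frac{y-\beta}{1-\beta x}$. We have $t<\rho$, because $\rho^3=ty/x$ and $t^2<y^2<y/x$. Also, $\rho<y$ is equivalent to $y-\beta<xy^2(1-\beta x)$, that is, to $\beta>\beta_c$.

Thus, if $\beta\le\beta_c$, then $B'<0$ on $(0,\beta)$. If $\beta>\beta_c$, then $z_*\in(0,\beta)$, with $B'>0$ on $(0,z_*)$ and $B'<0$ on $(z_*,\beta)$. Moreover, $B(\beta)=0$, and on $[0,\beta)$ we have
\[
0<B(z)<\frac y\beta\Bigl(\frac{\beta-z}{y-z}\Bigr)^2\le\frac\beta y<1 .
\]
This gives $0<\tau_-<\tau_+<1$.

In zone II, $A_b-a$ has three zeros in $(0,\beta)$. By Rolle's theorem, $b-B$ then has at least two zeros there, counted with multiplicity. This forces $\beta>\beta_c$ and $B(0)<b\le B(z_*)$. At a regular point the two zeros are distinct, so $b<B(z_*)$.

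Conversely, let $B(0)<b<B(z_*)$, and define $z_0\in(0,z_*)$ by $B(z_0)=b$. On $(0,\beta)$, the function $A_b$ increases from $0$ to $A_b(z_0)$, then decreases, and then increases to $+\infty$. For $a$ slightly less than $A_b(z_0)$, the point $(a,b)$ is in zone II, so $a$ solves \eqref{eq:implicit} by \eqref{eq:zones}. For $a>A_b(z_0)$, it is not in zone II. By Lemma \ref{lem:plateau}, $\Lambda(\tau)=A_b(z_0)$. At this value of $a$, the zero $z_0$ has type $(-)$. Substituting $b=B(z_0)$ into \eqref{eq:A} gives \eqref{eq:arc}.
\end{proof}

\subsection{Limit shape and proofs of Theorems \ref{thm:shape} and \ref{thm:phase}}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Let $(a,b)$ be regular, and put $k=\lfloor\tau N\rfloor$, $n=N-k$, and $m=\lceil aN\rceil$. By Proposition \ref{prop:regular}, $\E H_{m,n}/N\to h(a,b)$. By Proposition \ref{prop:bern} and Hoeffding's inequality, deviations of order $N$ from the mean have probability $O(e^{-cN})$. So \eqref{eq:onerow} gives
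\[
\mathscr M(\lambda_k\ge aN)=
\begin{cases}
O(e^{-cN}),&h(a,b)<\tau,\\
1-O(e^{-cN}),&h(a,b)>\tau.
\end{cases}
\]
The first line covers all regular $a>\Lambda(\tau)$. The second covers all regular $a<\Lambda(\tau)$, except those with $h(a,b)=\tau$. For these, $\beta>0$ and $(a,b)$ is in zone II, by Lemma \ref{lem:plateau}. Then Proposition \ref{prop:regular} gives $H_{m,n}=N-n=k$ with probability $1-O(e^{-cN})$. So again $\mathscr M(\lambda_k\ge aN)=1-O(e^{-cN})$. All but finitely many $a>0$ are regular, and $\lambda_k\ge0$, so the estimate for $\lambda_{\lfloor\tau N\rfloor}$ follows.

The function $\Lambda$ weakly decreases because the rows do. It is continuous at each $\tau$ where \eqref{eq:implicit} has a unique solution, since the strict inequalities $h(a,1-\tau)\gtrless\tau$ persist under small changes of $\tau$. By Lemmas \ref{lem:plateau} and \ref{lem:arc}, the solution fails to be unique only when $\beta>\beta_c$ and $\tau\in(\tau_-,\tau_+)$. There $\Lambda$ is continuous by \eqref{eq:arc}.

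Finally, apply the estimate for one row at the finitely many points $\tau\in\varepsilon\mathbb Z\cap(0,1)$. By monotonicity, with probability $1-O(e^{-cN})$ the rescaled boundary of $\lambda$ lies between two translates of the limiting boundary by $O(\varepsilon)$ along the diagonal. In the rotated coordinates this is the uniform estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
The claims about uniqueness and about the arc follow from Lemmas \ref{lem:plateau} and \ref{lem:arc}. Suppose that $\Lambda(\tau)>0$ and $\tau$ is not liquid. Then $(\Lambda(\tau),b)$ lies in zone II. For $\beta<0$, this gives $\Lambda(\tau)=1-\tau$ by \eqref{eq:zones}. For $\beta>0$, it gives $\beta>\beta_c$ and $\tau\in[\tau_-,\tau_+)$. On the arc, $\Lambda$ is positive and tends to zero as $\tau\nearrow\tau_+$. By monotonicity, $\Lambda>0$ for $\tau\le\tau_-$, and $\Lambda=0$ for $\tau\ge\tau_+$.
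\end{proof}

\begin{remark}
As $\beta\nearrow y$, we have $z_*\to y$, and the arc \eqref{eq:arc} converges to
\[
\tau=\frac{x(y-z)^2}{y(1-xz)^2},\qquad\Lambda=\frac{x(1-xy)z^2}{y(1-xz)^2},\qquad 0<z<y.
\]
This is the TASEP parabola $\sqrt\tau+\sqrt{(1-xy)\Lambda}=\sqrt{xy}$. In particular, the area of the limit shape does not tend to zero, contrary to the numerical observation at the end of \cite[Section 5.4]{GP}.
\end{remark}

\subsection{Fluctuations and proof of Theorem \ref{thm:fluct}}

\begin{proof}[Proof of Theorem \ref{thm:fluct}]
For part 1, take $n=N-k$ and $m=\lceil N\Lambda(k/N)+s\sqrt{\log N}\rceil$. By continuity of $\Lambda$, the point $(m/N,n/N)$ tends to the liquid point $(\Lambda(\tau),b)$. Lemma \ref{lem:h} and Proposition \ref{prop:regular} give
\[
\E H_{m,n}=k-\Bigl(\frac{\theta s}\pi+o(1)\Bigr)\sqrt{\log N},\qquad
\Var H_{m,n}=\frac{\log N}{2\pi^2}+O(1).
\]
By Proposition \ref{prop:bern} and Lindeberg's theorem, $H_{m,n}$ is asymptotically normal. So \eqref{eq:onerow} gives $\mathscr M(\lambda_k\ge m)\to\Prob(\mathcal N(0,1)\ge\sqrt2\,\theta s)$, as claimed.

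For part 2, take $k=\lfloor\tau N\rfloor$, $n=N-k$, and $m=\lceil N\Lambda(\tau)-s\sigma N^{1/3}\rceil$. By Lemma \ref{lem:arc}, Proposition \ref{prop:edge} applies with type $(-)$. Thus $\mathscr M(\lambda_k\ge m)=\Prob(N-n-H_{m,n}\le0)$ converges to the probability that the Airy point process has no points in $(s,\infty)$. This is the GUE Tracy--Widom distribution function at $s$.

For part 3, note that $A_1$ is positive on $(y,1/x)$ and tends to $+\infty$ at both ends. So $a_0>0$, and $z_0$ is a double zero of $S'(\cdot\,;a_0,1)$ of type $(+)$. Take $m=\lceil a_0N+s\sigma N^{1/3}\rceil$. By Proposition \ref{prop:edge}, $\mathscr M(\lambda_k\ge m)=\Prob(H_{m,N-k}\ge k)$ converges to the probability that at least $k$ Airy points exceed $s$.
\end{proof}

\end{document}
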